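\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{assume*}{Assumptions}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}

\begin{document}

\title[Short proofs for the Dixmier-Moeglin equivalence]{Short proofs of the
Dixmier-Moeglin equivalence for base change and frame-preserving Ore extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a finitely generated complex noetherian algebra whose primitive,
rational, and locally closed prime ideals coincide. Bell, Wu, and Wu proved that
this property, the Dixmier-Moeglin equivalence, survives every extension of the
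base field. They also proved that it passes to $R[x;T]$ when $T$ is an
automorphism or a derivation preserving a finite-dimensional generating subspace,
provided that $R$ has finite Gelfand-Kirillov dimension and all its primes are
completely prime. We give short, independent proofs of the two theorems from
textbook facts about noetherian rings. The proof of the first works in every
characteristic, and the proof of the second needs neither of the two extra
hypotheses.
\end{abstract}

\maketitle

\section{Introduction}

The simple modules of a noncommutative algebra can rarely be classified, but their
annihilators, the \emph{primitive} ideals, often can. For the enveloping algebra
of a finite-dimensional complex Lie algebra, Dixmier \cite{Dix} and Moeglin
\cite{Moe} found two ways of recognizing these ideals among the primes, and their
theorem has become the model for many others.

In this paper noetherian means left and right noetherian. We write $Q(B)$ for the
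Goldie quotient ring of a semiprime noetherian ring $B$, and $Z(Q(B))$ for its
centre. A prime $P$ of a noetherian $k$-algebra $A$ is \emph{rational} if
$Z(Q(A/P))$ is algebraic over $k$. It is \emph{locally closed} if $P\neq P^+$,
where $P^+$ is the intersection of the primes that properly contain $P$ (and
$P^+=A$ if there are none). We call a prime algebra rational if its zero ideal is.

\begin{definition}
A noetherian $k$-algebra satisfies the \emph{Dixmier-Moeglin equivalence} if its
primitive, rational, and locally closed primes are the same.
\end{definition}

This property clearly passes to homomorphic images. It holds for many quantum
algebras \cite{GL}, but it can be lost in a single skew extension of a commutative
ring, either by an automorphism \cite{Lor77} or by a derivation \cite{BLLM}. Bell,
Wu, and Wu \cite{BWW} identified two operations that preserve it. The first is
extension of scalars. The following is \cite[Theorems 1.3 and 2.3]{BWW}, where $k$
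is assumed to have characteristic zero.

\begin{theorem}\label{thm:scalars}
Let $k$ be an uncountable algebraically closed field and let $A$ be a noetherian
$k$-algebra of at most countable dimension that satisfies the Dixmier-Moeglin
equivalence. Then, for every field extension $F$ of $k$, the $F$-algebra
$A\otimes_kF$ is noetherian and satisfies the Dixmier-Moeglin equivalence.
\end{theorem}

The second operation is the formation of certain Ore extensions. For a $k$-linear
automorphism or derivation $T$ of a $k$-algebra $R$, the ring $R[x;T]$ is defined
by the rule $xr=T(r)x$ or $xr=rx+T(r)$, respectively.

\begin{definition}
A \emph{frame} of $R$ is a finite-dimensional generating subspace $V$ with
$1\in V$. The map $T$ is \emph{frame-preserving} if $T(V)\subseteq V$ for some
frame $V$.
\end{definition}

\begin{theorem}\label{thm:ore}
Let $k$ be an uncountable algebraically closed field and let $R$ be a finitely
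generated noetherian $k$-algebra that satisfies the Dixmier-Moeglin equivalence.
Let $T$ be a frame-preserving automorphism of $R$ or, if $k$ has characteristic
zero, a frame-preserving derivation. Then $R[x;T]$ satisfies the Dixmier-Moeglin
equivalence.
\end{theorem}

This contains \cite[Theorem 1.6]{BWW}, in which $k=\mathbb{C}$, the
Gelfand-Kirillov dimension of $R$ is finite, and every prime of $R$ is completely
prime. Whether the last hypothesis can be dropped is asked at the end of
\cite{BWW}.

The proof of Theorem \ref{thm:scalars} in \cite{BWW} combines an isomorphism
between algebraically closed fields of equal cardinality with the reduction
theorem of Irving and Small \cite{IS}. We keep from \cite{BWW} the idea of
defining $A$ over a countable field, but we work with one prime at a time, and the
reduction theorem is then not needed. The proof of Theorem \ref{thm:ore} in
\cite{BWW} uses Theorem \ref{thm:scalars}, builds a tower of $T$-invariant
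subfields of $Z(Q(R))$, and follows eigenvectors down the tower. For automorphisms
it also needs a noetherian induction and theorems of Letzter \cite{Let} and Zhang
\cite{Zhang}. We use none of this. Instead we imitate the proof that a dense orbit
of an algebraic group is open. We find a rational prime $P$ of $R$ that plays the
role of a point with dense orbit, write down the orbit map using the powers of
$T$, and show by comparing leading terms that its image contains a nonempty open
set.

This point of view comes from the work of Moeglin and Rentschler \cite{MR},
Vonessen \cite{Von}, and Lorenz \cite{Lor08,Lor09} on rational actions of an
algebraic group $G$. They show that every $G$-rational ideal has the form
$\bigcap_{g}gP$ with $P$ rational \cite[Theorem 1]{Lor08}, and that this ideal is
locally closed among the $G$-primes exactly when $P$ is locally closed
\cite[Theorem 1]{Lor09}; see also \cite[Example 14]{Lor20}. Our key step,
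Proposition \ref{prop:key}, can be deduced from those theorems by attaching an
algebraic group to $T$, so what we contribute there is a short proof. It does not
use those theorems, or the analysis of $G$-strata and extended centroids on which
they rest.

Besides Goldie's theorem, the Hilbert basis theorem, and Jacobson's density
theorem, we use the following standard facts.
\begin{enumerate}
\item[(F1)] In a noetherian algebra of at most countable dimension over an
uncountable field, locally closed primes are primitive and primitive ideals are
rational \cite[II.7.15, II.7.16]{BG}. So in both theorems we need only show that
rational primes are locally closed.
\item[(F2)] In a noetherian ring there are finitely many primes minimal over an
ideal $J$, and an ideal that lies in all of them has a power inside $J$
\cite[Chapter 3]{GW}.
\item[(F3)] A left and right Ore set $\cC\not\ni0$ in a prime noetherian ring $B$
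consists of regular elements, so that $\cC^{-1}B\subseteq Q(B)$, and $\cC^{-1}I$
is an ideal of $\cC^{-1}B$ for each ideal $I$ of $B$ \cite[Chapter 10]{GW}. In
particular, if $\cC^{-1}B$ is simple, then every nonzero ideal of $B$ meets $\cC$.
\item[(F4)] If $\delta$ is a derivation of a noetherian $\mathbb{Q}$-algebra $R$,
then every prime of $R[x;\delta]$ meets $R$ in a prime \cite[Lemma 3.21]{GW}.
\end{enumerate}

We prove Theorem \ref{thm:scalars} in \S2. In \S3, which is independent of \S2, we
study the $T$-invariant ideals of $R$, and in \S4 we deduce Theorem \ref{thm:ore}.

\section{Change of the base field}

We begin with a well-known kind of statement about central simple algebras;
compare \cite[\S2]{BWY}.

\begin{lemma}\label{lem:scalars}
Let $E\subseteq K$ be fields, let $B$ be a prime noetherian $E$-algebra, and let
$B'$ be a prime noetherian quotient of $B\otimes_EK$ into which $B$ embeds.
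\begin{enumerate}
\item If $B$ is rational over $E$, then $B'$ is rational over $K$ and every
nonzero ideal of $B'$ has nonzero intersection with $B$.
\item If $B'=B\otimes_EK$ and $B'$ is rational over $K$, then $B$ is rational over
$E$.
\end{enumerate}
\end{lemma}

\begin{proof}
The regular elements of $B$ form an Ore set $\cC$ in $B\otimes_EK$, and hence in
$B'$. By (F3), $\cC^{-1}B'=Q(B)K$ is a subring of $Q(B')$. The field $Z=Z(Q(B))$
commutes with $B$ and $K$, so it lies in $Z(Q(B'))$.

(1) The domain $ZK$ is algebraic over $K$, so it is a field. Since $Q(B)$ is
simple with centre $Z$, the ring $Q(B)\otimes_ZZK$ is simple with centre $ZK$. It
maps onto $\cC^{-1}B'$, so the two rings are isomorphic. By (F3) every nonzero
ideal of $B'$ meets $\cC$. If $z\in Z(Q(B'))$, then
$\{s\in\cC^{-1}B': zs\in\cC^{-1}B'\}$ is a nonzero ideal of $\cC^{-1}B'$ and so
contains $1$. Thus $Z(Q(B'))=ZK$.

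(2) Here $\cC^{-1}B'=Q(B)\otimes_EK$, so an element of $Z$ that is transcendental
over $E$ stays transcendental over $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:scalars}]
The structure constants of $A$ in a basis containing $1$ lie in a countable
subfield $k_0$ of $k$, so $A=A_0\otimes_{k_0}k$ for a $k_0$-algebra $A_0$. Write
$A_E=A_0\otimes_{k_0}E$ for a field $E\supseteq k_0$; then $A\otimes_kF=A_F$.
Since $k$ is algebraically closed and has infinite transcendence degree over
$k_0$, every countable field $E\supseteq k_0$ embeds in $k$ over $k_0$. With
respect to any such embedding,
\begin{equation}\label{eq:back}
A_E\otimes_Ek\cong A\quad\text{as $k$-algebras}.
\end{equation}
Extension of scalars preserves strict inclusions of one-sided ideals, so $A_E$ is
noetherian. Every sequence in $A_F$ lies in $A_E$ for some countable
$E\subseteq F$, so $A_F$ is noetherian too. (This fact is due to Bell
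\cite{Bell}.)

Let $P$ be a rational prime of $A_F$. Choose a countable field $E$, with
$k_0\subseteq E\subseteq F$, such that $A_E$ contains a finite set of generators
of $P$. Then $A_F/P=B\otimes_EF$ for a quotient $B$ of $A_E$. The algebra $B$ is
prime because $B\otimes_EF$ is, and it is rational over $E$ by Lemma
\ref{lem:scalars}(2).

Now embed $E$ in $k$ over $k_0$. By \eqref{eq:back}, $B\otimes_Ek$ is a quotient
of $A$. Let $N_1,\dots,N_s$ be its minimal primes. If $N_i\cap B\ne0$, put
$I_i=N_i\cap B$. If $N_i\cap B=0$, put $I_i=N_i^+\cap B$. In the second case Lemma
\ref{lem:scalars}(1) shows first that $N_i$ is rational, hence locally closed, and
then that $I_i\ne0$. Therefore $I=I_1\cdots I_s$ is a nonzero ideal of $B$.

Let $\fq$ be a nonzero prime of $B$. A prime of $B\otimes_Ek$ above
$\fq\otimes_Ek$ contains some $N_i$, and contains it properly if $N_i\cap B=0$. So
it contains $I$. By (F2) some power of $I$ lies in $(\fq\otimes_Ek)\cap B=\fq$,
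whence $I\subseteq\fq$. Finally, by Lemma \ref{lem:scalars}(1), each nonzero prime
of $B\otimes_EF$ meets $B$ in a nonzero ideal, which is prime because $F$ is
central. It therefore contains $I$, and so $P$ is locally closed.
\end{proof}

As in \cite[Theorem 2.4]{BWW}, we obtain the following consequence.

\begin{corollary}
Let $A$ be as in Theorem \ref{thm:scalars}, let $B$ be a prime quotient of $A$,
and let $Z=Z(Q(B))$. Then $ZB$ has only finitely many primes of height one.
\end{corollary}

\begin{proof}
The ring $ZB$ is a quotient of $A\otimes_kZ$ and an order in $Q(B)$, so it is
prime and rational over $Z$. Hence $(0)^+\neq0$ in $ZB$. The height one primes are
minimal over this ideal, and (F2) applies.
\end{proof}

\section{Invariant ideals of frame-preserving operators}

By a \emph{$T$-ideal} we mean an ideal $I$ with $T(I)\subseteq I$. A nonzero ring
is \emph{$T$-prime} if the product of two nonzero $T$-ideals is always nonzero.
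The following hypotheses are in force in this section.

\begin{assume*}
The field $k$, the algebra $R$, and the map $T$ are as in Theorem \ref{thm:ore},
and $V$ is a frame with $T(V)\subseteq V$. In addition:
\begin{enumerate}
\item[(a)] $R$ is semiprime and $T$-prime, and $R$ is prime if $T$ is a
derivation;
\item[(b)] every $z\in Z(Q(R))$ with $T(z)=zT(1)$ belongs to $k$.
\end{enumerate}
\end{assume*}

In (b), $T$ has been extended to $Q=Q(R)$; the condition on $z$ reads $T(z)=z$ for
an automorphism and $T(z)=0$ for a derivation. The algebra $R$ is the union of the
finite-dimensional $T$-invariant spaces $V^d$. In particular, an automorphism $T$
maps each $T$-ideal onto itself.

We note that (a) alone implies that \emph{the only $T$-ideals of $Q$ are $0$ and
$Q$}. For a derivation, $Q$ is simple. An automorphism permutes the simple factors
of $Q$, so a proper nonzero $T$-ideal would have a complementary one, and the two
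would meet $R$ in nonzero $T$-ideals with product zero.

Our first lemma supplies the point with dense orbit. The choice of $P$ is that of
\cite[Proposition 8]{Lor08}. The counting argument is Amitsur's trick, used as in
the countability criteria for rationality of \cite{Dix} and \cite[\S2]{BWY}.

\begin{lemma}\label{lem:point}
Let $P$ be maximal among the ideals of $R$ that contain no nonzero $T$-ideal. Then
$P$ is a rational prime.
\end{lemma}

\begin{proof}
Two ideals properly containing $P$ contain nonzero $T$-ideals, whose product is a
nonzero $T$-ideal and so is not inside $P$. Thus $P$ is prime.

We claim that for each $d$ the $T$-ideals $J$ of $R$ with $J\cap V^d\neq0$ have a
nonzero element in common. Regard $Q$ as a module over the ring of operators
\[
y\longmapsto \sum_l p_l\,T^{n_l}(y)\,q_l\qquad(p_l,q_l\in Q,\ n_l\ge0).
\]
Its submodules are the $T$-ideals, so it is simple. Its endomorphisms are the
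multiplications by central elements $z$ with $T(z)=zT(1)$, so by (b) they are
scalars. Let $w_1,\dots,w_e$ be a basis of $V^d$. By the density theorem there are
operators $u_1,\dots,u_e$ in our ring with $u_i(w_i)=1$ and $u_i(w_j)=0$ for
$j\neq i$. Choose regular $a,b\in R$ such that $ap_l\in R$ and $q_lb\in R$ for all
the coefficients $p_l,q_l$ of all the $u_i$. If a $T$-ideal $J$ of $R$ contains
$w=\sum_j\alpha_jw_j$ with $\alpha_i\ne0$, then it contains
$a\,u_i(w)\,b=\alpha_iab$. So $ab\in J$, which proves the claim.

Write $\bar R=R/P$ and suppose that $z\in Z(Q(\bar R))$ is transcendental over
$k$. For each $\lambda\in k$ the ideal $\bar R\cap(z-\lambda)\bar R$ of $\bar R$
is nonzero, so its preimage in $R$ contains a nonzero $T$-ideal $J_\lambda$. There
are an integer $d$ and an uncountable set $\Lambda\subseteq k$ such that
$J_\lambda\cap V^d\ne0$ for all $\lambda\in\Lambda$. By the claim, the $T$-ideal
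$\bigcap_{\lambda\in\Lambda}J_\lambda$ is nonzero, so it has an element
$s\notin P$. The elements $(z-\lambda)^{-1}\bar s$, for $\lambda\in\Lambda$, then
lie in $\bar R$. They are linearly independent over $k$, because the
$(z-\lambda)^{-1}$ are linearly independent elements of the field $Z(Q(\bar R))$.
This is impossible, since $\bar R$ has at most countable dimension.
\end{proof}

The next lemma does not involve $T$. It is a noncommutative form of Chevalley's
theorem that the image of a dominant morphism contains a nonempty open set, and
the method is the leading coefficient argument familiar from proofs of generic
freeness.

\begin{lemma}\label{lem:over}
Let $A$ be a nonzero noetherian subring of a ring $B$, and suppose that $B$ is
generated by $A$ and finitely many central elements. Then $A$ has a nonzero ideal
$L$ such that $\fq B\cap A=\fq$ for every prime $\fq$ of $A$ that does not contain
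$L$.
\end{lemma}

\begin{proof}
Write $B=A[t_1,\dots,t_n]/N$ with $N\cap A=0$, and order the monomials in the
$t_i$ lexicographically. For a monomial $m$, let $L_m$ be the ideal of all
$a\in A$ such that $N$ has an element of the form $am+(\text{lower terms})$. Then
$\bigoplus_mL_mm$ is an ideal of $A[t_1,\dots,t_n]$, so it is generated by
finitely many terms $a_im_i$. As $L_m$ is generated by those $a_i$ for which $m_i$
divides $m$, only finitely many distinct ideals $L_m$ occur. Let $L$ be minimal
among the nonzero ideals that are intersections of some of them, counting $A$ as
the empty intersection. For every $m$, either $L\subseteq L_m$ or $L\cap L_m=0$.

Let $\fq\not\supseteq L$ be a prime and suppose that $\fq B\cap A\neq\fq$. Then
some $g\in N$ has its constant term $r$ outside $\fq$ and all its other
coefficients in $\fq$. Choose such a $g$ whose leading monomial $m$ is least.
Since $N\cap A=0$ we have $m\ne1$, so the leading coefficient $q$ lies in
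$\fq\cap L_m$. As $\fq$ is prime, there is $a\in L$ with $ra\notin\fq$. If
$L\subseteq L_m$, choose $f\in N$ with leading term $am$. If $L\cap L_m=0$, then
$qa=0$, and we put $f=0$. In both cases $ga-qf$ belongs to $N$, is congruent to
$ra$ modulo $\fq[t_1,\dots,t_n]$, and involves only monomials smaller than $m$.
This contradicts the choice of $g$.
\end{proof}

We can now prove the key result.

\begin{proposition}\label{prop:key}
The nonzero semiprime $T$-ideals of $R$ have nonzero intersection.
\end{proposition}

\begin{proof}
We first construct the orbit map. If $T$ is an automorphism, let $H$ be the ring
$k^{\mathbb N}$ of sequences with pointwise operations; if $T$ is a derivation,
let $H=k[[t]]$. We identify $R\otimes_kH$ with the ring of those sequences or
power series over $R$ whose terms lie in a finite-dimensional subspace. The
formulas
\[
\tau_\pm(r)=\bigl(T^{\pm n}(r)\bigr)_{n\ge0}
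\qquad\text{or}\qquad
\tau_\pm(r)=\sum_{n\ge0}T^n(r)\frac{(\pm t)^n}{n!},
\]
respectively, define $k$-algebra homomorphisms $\tau_\pm:R\to R\otimes_kH$. Since
$R$ is finitely generated, both images lie in $R\otimes_kC$ for some finitely
generated subalgebra $C$ of $H$. Let $W$ be a finite-dimensional $T$-invariant
subspace of $R$, on which $T$ has matrix $M$. The maps
$\tau_\pm:W\to W\otimes_kC$ have matrices $(M^{\pm n})_{n\ge0}$ or $\exp(\pm tM)$,
and these are mutually inverse matrices over $C$. Hence $\tau_+(W)C=W\otimes_kC$.
Taking $W=J\cap V^d$ for all $d$, we get $\tau_+(J)C=J\otimes_kC$ for every
$T$-ideal $J$.

Take $P$ as in Lemma \ref{lem:point} and use bars for images in $R/P$. Put
$B=\bar R\otimes_kC$, and let $\varphi:R\to B$ be $\tau_+$ followed by reduction
modulo $P$. If $\varphi(r)=0$, then the elements $T^n(r)$, $n\geq0$, generate a
$T$-ideal inside $P$, so $r=0$. We use $\varphi$ to regard $R$ as a subring of
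$B$. By the previous paragraph $B=RC$, and
\begin{equation}\label{eq:extend}
JB=\bar J\otimes_kC\quad\text{for every $T$-ideal $J$ of $R$}.
\end{equation}
Let $L$ be the nonzero ideal of $R$ that Lemma \ref{lem:over} gives for
$R\subseteq B$.

The prime $P$ is rational and $R$ satisfies the Dixmier-Moeglin equivalence, so
$P^+\ne P$. By the maximality of $P$, the ideal $P^+$ contains a nonzero $T$-ideal
$I$. The left annihilator of $I$ is a $T$-ideal, hence zero, and so $LI\ne0$.

Let $J$ be any nonzero $T$-ideal. Then $J+P\ne P$, so every prime above $J+P$
contains $I$, and $I^m\subseteq J+P$ for some $m$ by (F2). Now \eqref{eq:extend},
applied to $I^m$ and to $J$, gives $I^m\subseteq JB$. If $\fq$ is a prime of $R$
that contains $J$ but not $L$, then
\[
I^m\subseteq\fq B\cap R=\fq,
\]
so $I\subseteq\fq$. Thus every prime above $J$ contains $LI$. If $J$ is semiprime,
it follows that $LI\subseteq J$.
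\end{proof}

\section{Proof of Theorem \ref{thm:ore}}

It remains to pass from $R$ to the finitely generated noetherian algebra
$S=R[x;T]$. This is done with the classical argument on polynomials of least
degree, a version of which also appears in \cite[\S4]{BWW}.

We first recall how primes of $S$ meet $R$. Let $\fq$ be a prime of $S$, with
$x\notin\fq$ if $T$ is an automorphism. Then
\begin{equation}\label{eq:contract}
\fq\cap R\text{ is a $T$-ideal and }R/(\fq\cap R)\text{ satisfies Assumption (a)}.
\end{equation}
For a derivation this follows from $T(r)=xr-rx$ and (F4). For an automorphism, $x$
is normal and therefore regular modulo $\fq$, so the identity $T(r)x=xr$ shows
that $\fq\cap R$ is a $T$-ideal. If $I$ and $J$ are $T$-ideals of $R$, then $IS$
and $JS$ are ideals of $S$ with product $IJS$, so $R/(\fq\cap R)$ is $T$-prime.
Its prime radical is a nilpotent $T$-ideal and hence is zero.

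\begin{proof}[Proof of Theorem \ref{thm:ore}]
Let $\fp$ be a rational prime of $S$ and put $\bar S=S/\fp$. By (F1) we must find
a nonzero element that lies in every nonzero prime of $\bar S$. If $T$ is an
automorphism and $x\in\fp$, then $\bar S$ is a quotient of $R$ and we are done.
Otherwise, by \eqref{eq:contract}, we may replace $R$ by $R/(\fp\cap R)$ and so
assume that $R\subseteq\bar S$ and that (a) holds. We keep the name $x$ for the
image of $x$, and write $Q=Q(R)$.

For a derivation, let $\cC$ be the set of regular elements $c$ of $R$; for an
automorphism, let it be the set of products $cx^i$ with $c$ regular and $i\ge0$.
This is an Ore set in $S$, with localization $Q[x;T]$ or $Q[x,x^{-1};T]$, and it
is disjoint from $\fp$. By (F3), $S'=\cC^{-1}\bar S$ is a subring of $Q(\bar S)$,
and it contains $Q$. Since $\fp$ is rational and $k$ is algebraically closed,
\begin{equation}\label{eq:centre}
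\text{an element of $S'$ that commutes with $Q$ and with $x$ lies in $k$.}
\end{equation}
In particular, Assumption (b) holds.

We claim that $S'$ is simple. For a derivation put $\theta=\mathrm{id}$ and
$\Delta(s)=xs-sx$; for an automorphism put $\theta=T$ and $\Delta(s)=xsx^{-1}$.
Let $F_n=Q+Qx+\dots+Qx^n\subseteq S'$, with $F_{-1}=0$. For $a\in Q$ we have
\[
\Delta(ax^n)=T(a)x^n\qquad\text{and}\qquad x^na-\theta^n(a)x^n\in F_{n-1}.
\]
Let $N$ be a nonzero ideal of $S'$. Then $\Delta(N)\subseteq N$, and
$N\cap F_n\neq0$ for some $n$, as we see on multiplying by a power of $x$. Take
$n$ least, and choose $0\neq f\in N\cap F_n$, say $f\in a_0x^n+F_{n-1}$ with
$a_0\in Q$. The set $\{a\in Q: ax^n\in N+F_{n-1}\}$ is a $T$-ideal of $Q$
containing $a_0\neq0$, so it contains $1$. Thus $N$ has an element
$g\in x^n+F_{n-1}$. The elements
\[
f-a_0g,\qquad ga-\theta^n(a)g\quad(a\in Q),\qquad \Delta(g)-T(1)g
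\]
all lie in $N\cap F_{n-1}=0$. The first shows that $g\ne0$. The others show, by
\eqref{eq:centre}, that $g\in k$ in the derivation case and that $x^{-n}g\in k$ in
the automorphism case. So $g$ is a unit, and the claim follows.

By Proposition \ref{prop:key} there is a nonzero $r\in R$ that lies in every
nonzero semiprime $T$-ideal of $R$. Let $\fq$ be a nonzero prime of $\bar S$, with
$x\notin\fq$ if $T$ is an automorphism. By the claim and (F3), $\fq$ meets $\cC$.
Hence $\fq\cap R\neq0$; in the automorphism case we use here that $x$ is regular
modulo $\fq$. By \eqref{eq:contract}, $\fq\cap R$ is a semiprime $T$-ideal, so
$r\in\fq$. Therefore every nonzero prime of $\bar S$ contains $r$ in the
derivation case, and contains $rx\ne0$ in the automorphism case.
\end{proof}

Since $R[x;T]$ inherits all the hypotheses placed on $R$, Theorem \ref{thm:ore}
can be iterated: the equivalence holds for $R[x_1;T_1]\cdots[x_n;T_n]$ whenever
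each $T_i$ is a frame-preserving automorphism, or in characteristic zero a
frame-preserving derivation, of the preceding ring. We have not treated extensions
$R[x;\sigma,\delta]$ in which both maps are nontrivial, the other problem raised
at the end of \cite{BWW}.

\end{document}
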